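\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{mainC}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sRep}{sRep}
\DeclareMathOperator{\sgn}{sgn}
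\newcommand{\G}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\SpO}{\mathbf{SpO}}
\newcommand{\X}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sO}{\mathsf O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Typical representations in types I and II]{Typical representations of algebraic supergroups of types $\mathrm I$ and $\mathrm{II}$}
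\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study typical representations of a class of algebraic supergroups in odd characteristic that includes all connected ortho-symplectic supergroups and, for $p>3$, the three exceptional families.
We show that every typical block is equivalent to a block of the even subgroup, compatibly with Frobenius kernels and with induction from a Borel subsupergroup.
It follows that, for a typical weight $\lambda$, the induced supermodule $H^0_{\G}(\lambda)$ is simple if and only if an explicitly given induced module for the even subgroup is simple.
We also obtain Kempf vanishing for typical weights and a classification of the simple projective supermodules over all Frobenius kernels.
No $\mathbb Z$-grading of the Lie superalgebra is assumed, and $p$ may be small compared with the rank.
\end{abstract}

\maketitle
\tableofcontents

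\section{Introduction}
Much is known about the blocks and induced modules of a reductive group in positive characteristic.
It is natural to ask how much of this carries over to a supergroup having that group as its even part.
We answer this question for the typical representations of a class of supergroups containing those of type~$\mathrm{II}$.

Over $\mathbb C$, Kac determined the characters of the typical simple modules of basic classical Lie superalgebras \cite{Kac77}.
Equivalences with categories of modules over the even part were proved by Penkov and Serganova in type~$\mathrm I$ \cite{PS92}, by Penkov for generic central characters in type~$\mathrm{II}$ \cite{Pen94}, and by Gorelik for all strongly typical central characters \cite{Gor02}.

In positive characteristic, Zhao proved such an equivalence for reduced enveloping algebras in type~$\mathrm I$ \cite{Zha11}, and Marko found a simplicity criterion for induced $\mathbf{GL}(m|n)$-supermodules \cite{Mar18}.
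The closest work to ours is that of Shibata \cite{Shi26}.
For admissible type~$\mathrm I$ supergroups, he proved a simplicity criterion, an equivalence of typical blocks, and a projectivity criterion over Frobenius kernels.
These results depend on a grading $\fg=\fg_{-1}\oplus\fg_\ev\oplus\fg_1$ and on the Kac functor that it defines.

The supergroups of type~$\mathrm{II}$, namely $\SpO(2n|m)$ with $m\ne2$, $D(2,1;a)$, $G(3)$, and $F(4)$, have no such grading.
Their simple supermodules were classified in \cite{SW08,CSW19}.
Linkage principles were proved in \cite{MZ18,PS17}, and the centers of the enveloping algebras of $\fg$ and $\fg_\ev$ were compared birationally in \cite{SZR24}.
We know of no earlier equivalence of typical blocks for these families in positive characteristic.

In this paper, we prove such an equivalence for \emph{balanced} supergroups (Definition~\ref{def:balanced}) over an algebraically closed field $\Bbbk$ of characteristic $p>2$.
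This class contains the admissible type~$\mathrm I$ supergroups whose even part satisfies the standard hypotheses.
It also contains the exceptional supergroups for $p>3$ and, after passing to a spin cover, every $\SpO(2n|m)$ for every odd $p$.

Let $\G$ be balanced, with even subgroup $K$, and fix any Borel subsupergroup containing a maximal torus $T$.
For an odd root $\beta$, let $H_\beta$ be the bracket of root vectors of weights $\pm\beta$.
As in \cite{Shi26}, we call a weight $\lambda$ \emph{typical} if
\[
\prod_{\beta\in\Delta_\od^+}(\lambda+\rho)(H_\beta)\ne0\quad\text{in }\Bbbk .
\]
The product includes the non-isotropic odd roots, so this is the modular form of strong typicality.
To a typical $\lambda$ we attach an explicit weight $\lambda^\flat$, given by \eqref{eq:flat}.
In type~$\mathrm I$, we have $\lambda^\flat=\lambda$ for the distinguished Borel.
For $\SpO(2n|2l)$ with $l\ge2$, $D(2,1;a)$, and $F(4)$, we have $\lambda^\flat=\lambda-\rho_\od$.
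For $\SpO(2n|2l+1)$ and $G(3)$, the shift depends on $\lambda$ modulo $p$.

Write $H^i_{\G}(\lambda)$ and $H^i_K(\lambda)$ for the derived functors of induction from the negative Borel subgroups.
When $H^0_{\G}(\lambda)$ or $H^0_K(\lambda)$ is nonzero, its socle is simple and is denoted by $L_{\G}(\lambda)$ or $L_K(\lambda)$.

\begin{mainA}[Theorem~\ref{thm:simple}]
Let $\lambda$ be typical.
Then $H^0_{\G}(\lambda)\ne0$ if and only if $\lambda^\flat$ is dominant.
In this case, $H^i_{\G}(\lambda)=0$ for $i>0$, and
\[
H^0_{\G}(\lambda)\text{ is simple}\quad\Longleftrightarrow\quad H^0_K(\lambda^\flat)\text{ is simple}.
\]
Moreover, $\flat$ identifies the composition multiplicities of these two modules.
\end{mainA}

This is deduced from an equivalence of categories.
Let $H$ be a closed subgroup scheme of $K$ containing the Frobenius kernel $K_1$, and let $\bH\subseteq\G$ be the subsupergroup with even part $H$ and Lie superalgebra $\fg=\Lie(\G)$.
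For example, $H=K$ gives $\G$, and $H=K_r$ gives the Frobenius kernel $\G_r$.
In the category $\sRep(\bH)$ of finite-dimensional supermodules, let $\sRep(\bH)^{\typ}$ consist of those whose $\G_1$-composition factors have typical highest weights.
Define $\sRep(H)^\flat$ in the same way, using $K_1$ and the weights $\lambda^\flat$.

\begin{mainB}[Theorem~\ref{thm:blocks}]
The category $\sRep(\bH)^{\typ}$ is a direct summand of $\sRep(\bH)$.
Tensoring with a finite-dimensional bimodule, independent of $H$, gives an equivalence
\[
\cF:\sRep(H)^\flat\xrightarrow{\ \simeq\ }\sRep(\bH)^{\typ}.
\]
For $H=K$, it sends $H^i_K(\lambda^\flat)$ to $H^i_{\G}(\lambda)$, up to parity shift, for every $i$.
\end{mainB}

\begin{mainC}[Theorem~\ref{thm:proj}, Corollary~\ref{cor:none}]
For every $r\ge1$, the functor $\cF$ gives a bijection from the simple projective objects of $\sRep(K_r)^\flat$ to all simple projective $\G_r$-supermodules.
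In type~$\mathrm{II}$, there are no simple projective $\G_r$-supermodules.
\end{mainC}

In type~$\mathrm I$, these statements recover results of \cite{Shi26} and the Kempf vanishing theorem of \cite{Shi20}, which hold there over more general fields and without the standard hypotheses.
In that type, \cite{Shi26} also shows that atypical induced supermodules are never simple.
This converse fails in type~$\mathrm{II}$ (Remark~\ref{rem:converse}).
We do not treat atypical blocks, or the queer and periplectic supergroups.

Gorelik obtains her equivalence by projecting the restriction to $\fg_\ev$ onto a suitable central character.
When $p$ is small compared with the rank, there are few central characters available, and we take a different route.
We construct a complex of bimodules from one parabolic Verma module, using a form of the singular localization of Bezrukavnikov, Mirkovi\'c, and Rumynin \cite{BMR06}.
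Computations in rank one then show that it carries every baby Verma module to a baby Verma module.
This forces the complex to reduce to a single bimodule, which gives a Morita equivalence.
The use of flag varieties has a precedent in \cite{PS92,Pen94}, and our bimodule is a modular counterpart of the bimodule of locally finite maps between Verma modules in \cite{Gor02}.

\subsection*{Organization of the paper}
In Section~\ref{sec:setup}, we define balanced supergroups and the weights $\lambda^\flat$, and check the assumptions in the examples.
In Section~\ref{sec:loc}, we construct the complex of bimodules and compute it on Verma modules.
Section~\ref{sec:blocks} contains the proofs of the main theorems and a character formula.
In Section~\ref{sec:typeII}, we make the results explicit in type~$\mathrm{II}$.

\section{Balanced supergroups and typical weights}\label{sec:setup}
The field $\Bbbk$ is algebraically closed of characteristic $p>2$, and morphisms of supermodules are even.
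We write $\Pi$ for the parity shift, and $M\approx M'$ if $M$ is isomorphic to $M'$ or to $\Pi M'$.

\subsection{Lie superalgebras and roots}
Let $\G$ be an affine algebraic supergroup whose even subgroup $K$ is connected and reductive.
Write $\fg=\Lie(\G)=\fk\oplus\fg_\od$, and let $u(\fg)$ and $u(\fk)$ be the restricted enveloping algebras.

Affine algebraic supergroups are equivalent to Harish-Chandra pairs \cite[Theorem~29]{Mas12}.
For $K_1\subseteq H\subseteq K$, the pair $(H,\fg)$ defines the subsupergroup $\bH$.
Applying the equivalence to homomorphisms into general linear supergroups, we see that an $\bH$-supermodule is an $H$-supermodule with an $H$-equivariant action of $\fg$ extending the differential action of $\fk$.
In particular, $\G_1$-supermodules are the same as $u(\fg)$-supermodules.

Fix a maximal torus $T\subseteq K$, with Lie algebra $\fh$, character group $\X$, and Weyl group $W$.
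Let $\Delta_\ev$ and $\Delta_\od$ be the sets of even and odd roots.
For $\alpha\in\Delta_\ev$, let $H_\alpha\in\fh$ be the differential of the coroot $\alpha^\vee$.
Levi subgroups $L\subseteq K$ always contain $T$; their roots and Weyl groups are denoted by $\Delta_L$ and $W_L$.

\begin{definition}\label{def:balanced}
We call $\G$ \emph{balanced} if the following conditions hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $K$ satisfies the standard hypotheses: its derived group is simply connected, $p$ is good for $K$, and $\fk$ has a nondegenerate $K$-invariant bilinear form.
\item The weights of $\fg_\od$ are nonzero and have multiplicity one, and $\Delta_\od=-\Delta_\od$.
For $\beta\in\Delta_\od$, choose nonzero odd vectors $X_\beta,Y_\beta$ of weights $\beta,-\beta$, and put $H_\beta:=[X_\beta,Y_\beta]$.
\item For $\beta\in\Delta_\od$, the odd roots in $\mathbb Q\beta$ are $\pm\beta$.
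Either $\mathbb Q\beta$ contains no even root, and we call $\beta$ \emph{isotropic}; or $2\beta\in\Delta_\ev$, and $X_\beta,Y_\beta$ span a copy of $\mathfrak{osp}(1|2)$ together with the $\mathfrak{sl}_2$ of $2\beta$.
\item If $L$ is a Levi subgroup and $\beta\in\Delta_\od\cap\mathbb Q\Delta_L$, then $H_\beta\in\sum_{\alpha\in\Delta_L}\Bbbk H_\alpha$.
\end{enumerate}
\end{definition}

From now on, $\G$ is balanced.
We use two standard consequences of (B1); see \cite{Ste75} and \cite[\S\S6--9]{Jan98}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For $\eta\in\fh^*$, the set $\{\alpha\in\Delta_\ev\mid\eta(H_\alpha)=0\}$ is the root system of a Levi subgroup, whose Weyl group is the stabilizer $W_\eta$.
\item For a Levi subgroup $L$, the Harish-Chandra map is an isomorphism of filtered algebras from $Z_L:=U(\fl)^L$ onto $S(\fh)^{W_L}$.
\end{enumerate}

Let $\pm\delta_1,\dots,\pm\delta_n$ be the non-isotropic odd roots.
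The even roots $\pm2\delta_i$ are divisible by $2$ in $\X$ and form a $W$-stable set.
They are therefore the long roots of some components of type $\mathtt C_k$, $k\ge1$.
Hence $\langle\delta_j,(2\delta_i)^\vee\rangle=\delta_{ij}$, and every other even root either has the form $\pm\delta_i\pm\delta_j$ or is orthogonal to all the $\delta_i$.

\subsection{Chambers}
The hyperplanes $\gamma^\perp$, for $\gamma\in\Delta_\ev\cup\Delta_\od$, divide the real span of the cocharacters of $T$ into \emph{chambers}.
For a chamber $c$, let $\fn_c$ be the sum of the root spaces positive on $c$, and put $\fb_c:=\fh\oplus\fn_c$.
Let $\rho_{\ev,c}$ and $\rho_{\od,c}$ be the half sums of the positive even and odd roots, and put $\rho_c:=\rho_{\ev,c}-\rho_{\od,c}$.

Fix a chamber $c_0$, and omit it from the notation for $\rho$ and for the positive roots.
Let $B$ and $B^-$ be the Borel subgroups of $K$ whose unipotent radicals have Lie algebras $\fn:=\fn_{c_0}\cap\fk$ and $\fn^-:=\fn_{-c_0}\cap\fk$.
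Let $\mathbf B^-$ be the subsupergroup given by the pair $(B^-,\fb_{-c_0})$.
A chamber is \emph{dominant} if it has the same positive even roots as $c_0$.
We normalize (F2) so that $z\in Z_L$ acts on a highest weight vector of weight $\nu$ by $z(\nu+\rho_\ev)$.

A cocharacter $\omega$ gives a decomposition $\fg=\fw^-\oplus\fm\oplus\fw$ according to the sign of its weights.
If $\omega$ is a general point of a wall $\gamma^\perp$ of $c$, then $\fm$ is spanned by $\fh$ and the root spaces on the line $\mathbb Q\gamma$, and $\fn_c=(\fn_c\cap\fm)\oplus\fw$.
If $\gamma$ is even, then $s_\gamma$ permutes the roots of $\fw$.
The next lemma is proved by the supertrace argument of \cite{Shi26}.

\begin{lemma}\label{lem:rho}
If $\beta$ is isotropic and $\beta^\perp$ is a wall of $c$, then $\rho_c(H_\beta)=0$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is positive on $c$.
Since $[X_\beta,X_\beta]=0$, the Jacobi identity gives $\beta(H_\beta)=0$.
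The supercommutator $H_\beta$ has supertrace zero on the $\fm$-module $\fw$, and this supertrace is $(2\rho_c+\beta)(H_\beta)$.
\end{proof}

\subsection{Typical weights}
We regard $\X/p\X$ as a subset of $\fh^*$.
Since $p$ is odd, elements of $\frac12\X$ also have images in $\X/p\X$.
An element $\xi\in\X/p\X$ is \emph{typical} if $\xi(H_\beta)\ne0$ for all $\beta\in\Delta_\od$.
This condition is $W$-invariant.
A weight $\lambda\in\X$ is called a \emph{typical weight} if the image of $\lambda+\rho$ is typical.

Let $\rho'_c$ be the half sum of the isotropic roots positive on $c$.
Its class modulo $\X$ does not depend on $c$, and $s_\alpha$ fixes it when $\alpha^\perp$ is a wall of $c$.
Thus $\rho'_c$ pairs integrally with all coroots.
By (B1), we can fix a $W$-invariant $\zeta\in\frac12\X$ with $\rho'_c-\zeta\in\X$.

For $x\in\mathbb F_p^\times$, put $\sgn(x):=1$ if $2x\in\{1,3,\dots,p-2\}$, and $\sgn(x):=-1$ otherwise.
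Then $\sgn(-x)=-\sgn(x)$.
If $\xi$ is typical, then $\xi(H_{2\delta_i})\ne0$ by (B3), and we define
\[
\sigma(\xi):=\frac12\sum_{i=1}^n\sgn\bigl(\xi(H_{2\delta_i})\bigr)\delta_i,\qquad
\kappa_c(\xi):=\rho_{\od,c}-\sigma(\xi)-\zeta\in\X,
\]
and $\xi^\sharp:=\xi+\sigma(\xi)+\zeta\in\X/p\X$.
For a typical weight $\lambda$, put
\begin{equation}\label{eq:flat}
\lambda^\flat:=\lambda-\kappa_{c_0}(\lambda+\rho)=\lambda-\rho_\od+\sigma(\lambda+\rho)+\zeta .
\end{equation}
The image of $\lambda^\flat+\rho_\ev$ in $\X/p\X$ is $(\lambda+\rho)^\sharp$.

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}
\item We have $\sigma(w\xi)=w\sigma(\xi)$ and $\kappa_{wc}(w\xi)=w\kappa_c(\xi)$ for $w\in W$.
\item The map $\xi\mapsto\xi^\sharp$ is injective and $W$-equivariant. In particular, $W_{\xi^\sharp}=W_\xi$, and $\lambda\mapsto\lambda^\flat$ is injective.
\item If $\xi$ is typical and $W_\xi=W_L$, then $\mathbb Q\Delta_L$ contains no odd root.
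\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $W$ permutes the $\pm\delta_i$ and $\sgn$ is odd.
For $x=\xi(H_{2\delta_i})$, we have
\[
\xi^\sharp(H_{2\delta_i})=x+\tfrac12\sgn(x)\in\sgn(x)\cdot\{1,2,\dots,(p-1)/2\}.
\]
Thus $\xi^\sharp$ determines $\sigma(\xi)$, which proves (ii).
In (iii), $\xi$ vanishes on $H_\alpha$ for $\alpha\in\Delta_L$, so the assertion follows from (B4).
\end{proof}

\subsection{Examples}\label{subsec:examples}
An admissible type~$\mathrm I$ supergroup in the sense of \cite{Shi26} is balanced as soon as it satisfies (B1).
Indeed, (B2) is part of its definition.
The set $\Delta_\od^+$ is $W$-stable, so averaging over $W$ gives a functional that is positive on $\Delta_\od^+$ and zero on $\Delta_\ev$.
Hence no odd root lies in $\mathbb Q\Delta_\ev$, and (B4) is vacuous.
An admissible ordering changes the signs of the positive odd roots one at a time, so no two of them are proportional.
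This gives (B3).
We may take $\zeta=\rho_\od$, and then $\lambda^\flat=\lambda$.

Next, let $\fg$ be $\mathfrak{spo}(2n|m)$, or let $p>3$ and let $\fg$ be $D(2,1;a)$, $G(3)$, or $F(4)$.
Let $\G$ be the corresponding supergroup for which the derived group of $K$ is simply connected; see \cite{SW08,CSW19}.
Then $p$ is good, and $\fg$ has a nondegenerate invariant even form \cite{WZ09}, so (B1) holds.
Conditions (B2) and (B3) are read off from the root systems.

For (B4), note that $H_\gamma$ is a nonzero multiple of the vector dual to $d\gamma\in\fh^*$, for every root $\gamma$.
The $H_\alpha$ for the simple roots $\alpha$ of $L$ are linearly independent by (B1), and hence so are the $d\alpha$.
Thus $\X/\mathbb Z\Delta_L$ has no $p$-torsion.
For $\beta\in\Delta_\od\cap\mathbb Q\Delta_L$, it follows that $d\beta$ lies in the span of the $d\alpha$.
So $\G$ is balanced.

\section{Localization and Verma modules}\label{sec:loc}
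Put $A:=U(\fg)$, $U:=U(\fk)$, $R:=S(\fh)$, and $Z:=Z_K$.
Fix a $W$-orbit $\sO$ of typical elements.
By (F1), we can choose $\xi_0\in\sO$ so that the stabilizer of $\mu:=\xi_0^\sharp$ is the Weyl group of a standard Levi subgroup.

Write $\wh Z_{L,\eta}$ for the completion of $Z_L$ at $\eta\in\fh^*$, and put $\wh Z:=\wh Z_{K,\mu}$ and $\wh R_\eta:=\wh Z_{T,\eta}$.
By (F2) and flatness of completion, $\wh Z_{L,\eta}$ is the ring of invariants of $W_L\cap W_\eta$ in $\wh R_\eta$.

\subsection{Equivariant modules}
Let $P=L\ltimes V$ be a parabolic subgroup containing $B$, with Lie algebra $\fp=\fl\oplus\fv$.
Let $N$ be a rational $P$-supermodule with a $P$-equivariant left action of $A$.
If $d$ denotes the differential of the $P$-action, then
\[
n\cdot x:=xn-d(x)n\qquad(n\in N,\ x\in\fp)
\]
is a right action of $\fp$ commuting with $A$.
If $N\fv=0$, then $N$ is a right $U(\fl)$-module, and $Z\subseteq Z_L$ act on $N$ by endomorphisms.

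Let $\cM(P)$ be the abelian category of such $N$, with $N\fv=0$, equipped with an action of $\wh Z$ by endomorphisms that extends the action of $Z$.
The ring $Z_L\otimes_Z\wh Z$ is the product of the $\wh Z_{L,\eta}$, where $\eta$ runs over $W\mu$ modulo $W_L$.
Accordingly, $N=\bigoplus_\eta N_\eta$.
We call $N$ \emph{flat} if it is flat as a right $U(\fl)$-module.

For $P\subseteq P'$ and $N\in\cM(P')$, put $N_P:=N/N\fv\in\cM(P)$.
This functor preserves flatness, by the PBW theorem.
Its right adjoint is $\ind_P^{P'}$, on which $A$ acts by $(af)(g)=(\Ad(g^{-1})a)f(g)$.
Every $N\in\cM(K)$ is a quotient of the flat object $(A\otimes N)\otimes_Z\wh Z$.

We say that a complex \emph{represents} $N$ if its cohomology is concentrated in degree zero and $H^0\approx N$.
If a bounded above complex $Q$ of flat objects of $\cM(P)$ represents a flat object $N$, then $Q_B$ represents $N_B$.

\subsection{Localization at a singular character}
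For $N\in\cM(P)$, let $\cL(N)$ be the associated sheaf on $K/P$.
Its sections are the $N$-valued functions on open subsets of $K$ with $f(gq)=q^{-1}f(g)$ for $q\in P$, and its cohomology is $R\ind_P^KN$.
The formulas above make $\cL(N)$ a right module over the smash product $U\#\cO_{K/P}$, and
\[
(f\cdot\Ad(g)x)(g)=f(g)\cdot x\qquad(x\in\fp).
\]
Hence the subbundle $\fv^\circ\subseteq\fk\otimes\cO_{K/P}$ with fibers $\Ad(g)\fv$ acts by zero.
Thus $\cL(N)$ is a right module over the sheaf of algebras
\[
\cD:=(U\#\cO_{K/P})/(\fv^\circ)=\cL(U/U\fv)
\]
considered in \cite{BMR06}.
Each $z\in Z_L$ defines a central section $z^\circ$ of $\cD$, which acts on $\cL(N)$ through the action of $z$ on $N$.
For $z\in Z$, the section $z^\circ$ is the image of $z\in U$.

Let $o\in K/P$ be the base point, and put
\[
\Omega:=\cD/\cD\fv=\cD\otimes_UU/U\fv,\qquad
\cD_o:=\cD\otimes_{\cO}\Bbbk_o\cong U/U\fv .
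\]
There is a natural surjection $\Omega\to\cD_o$ of left $\cD$-modules.
The ring $Z_L\otimes Z_L$ acts on $\Omega$ by $(z\otimes z')m=z^\circ mz'$, and this action factors through $Z_L\otimes_ZZ_L$.
The surjection is equivariant when both factors act on $\cD_o$ by $z\mapsto z^\circ$.

The following two statements are the part of singular localization that we need.
We give direct proofs, which require no lower bound on $p$.

\begin{lemma}\label{lem:omega}
We have $\Tor_i^U(\cD,U/U\fv)=0$ for $i>0$.
If $W_\mu=W_L$, then the kernel of $\Omega\to\cD_o$ is annihilated by an element $e\in Z_L\otimes Z_L$ with $e(\mu,\mu)\ne0$.
\end{lemma}

\begin{proof}
For the PBW filtration, $\gr\cD$ is the sheaf of functions on the smooth variety
$\{(gP,f)\in K/P\times\fk^*\mid f(\Ad(g)\fv)=0\}$ of dimension $\dim K$.
Let $\Sigma$ be the subscheme defined by $f(\fv)=0$.
Its part $\Sigma_w$ over the orbit $PwP/P$ is a vector bundle of rank $\dim(\fp\cap w\fp)$, so it is irreducible of dimension $\dim P=\dim K-\dim\fv$.
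Thus $\Sigma$ is a local complete intersection, and its components are the closures of the $\Sigma_w$.

The Chevalley--Eilenberg complex $\cD\otimes\bigwedge^\bullet\fv$ computes the Tor sheaves.
Its associated graded complex is the Koszul complex of $\Sigma$.
This proves the vanishing and gives $\gr\Omega=\cO_\Sigma$.
The map $\gr\Omega\to\gr\cD_o$ is restriction to $\Sigma_1=\{o\}\times\fv^\perp$.

Regard $\fh^*$ as a subspace of $\fk^*$.
If $f\in\fh^*$ is nonzero on all $H_\alpha$, then the projection to $\fk^*$ is \'etale at $(o,f)$.
Hence $\Sigma$ coincides with $\Sigma_1$ near this point.

Let $m$ be a local section of $\Omega$ that maps to zero in $\cD_o$ and satisfies $z^\circ m=mz$ for all $z\in Z_L$.
We claim that $m=0$.
Otherwise its symbol $\bar m$ is nonzero.
It vanishes on $\Sigma_1$, and hence at the generic point of that component.

Let $w\notin W_L$.
Since $W$ acts faithfully on $\fh^*$, there is a homogeneous $\bar z\in S(\fh)^{W_L}$ with $\bar z\circ w^{-1}\ne\bar z$.
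Let $z\in Z_L$ correspond to $\bar z$ under (F2).
The symbol of the operator $m\mapsto z^\circ m-mz$ annihilates $\bar m$.
Its value at $(wP,f)\in\Sigma_w$, for $f\in\fh^*$, is $\bar z(w^{-1}f)-\bar z(f)$.
So it is a unit at the generic point of $\Sigma_w$, and $\bar m$ vanishes there.
Since $\Sigma$ has no embedded points, $\bar m=0$.
This proves the claim.

If $W_\mu=W_L$, then $\wh Z=\wh Z_{L,\mu}$, so $Z_L$ is unramified over $Z$ at $\mu$.
Thus the ideal of the diagonal in $Z_L\otimes_ZZ_L$ is annihilated by an element $e$ with $e(\mu,\mu)\ne0$.
For any section $m'$ of the kernel, the claim applies to $m=em'$.
\end{proof}

\begin{proposition}\label{prop:loc}
Suppose that $W_\mu=W_L$, and let $N=N_\mu\in\cM(P)$.
There is a bounded above complex $Q$ of flat objects of $\cM(K)$, with bounded cohomology, such that $(Q_P)_\mu$ represents $N$.
\end{proposition}

\begin{proof}
First let $I=I_\mu\in\cM(P)$ be acyclic for $\ind_P^K$, and put $J:=\ind_P^KI$.
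We show that
\begin{equation}\label{eq:tor}
\Tor^U_i(J,U/U\fv)_\mu=0\quad(i>0),\qquad (J_P)_\mu\xrightarrow{\ \cong\ }I,
\end{equation}
where the map is evaluation at $1$.

Choose a free resolution $F_\bullet$ of $U/U\fv$ over $U\otimes Z_L$.
The complex of sheaves $\cL(I)\otimes_UF_\bullet$ has acyclic terms, and its global sections are $J\otimes_UF_\bullet$.
By Lemma~\ref{lem:omega}, its homology sheaves are $\Tor_i^{\cD}(\cL(I),\Omega)$.
The ring $\wh Z_{L,\mu}\otimes Z_L$ acts on the complex, and we localize at its maximal ideal $(\mu,\mu)$.
On the groups $\Tor_i^U(J,U/U\fv)$, this selects the $\mu$-components.

The element $e$ becomes invertible, so the localized homology sheaves are
\[
\Tor_i^{\cD}(\cL(I),\cD_o)=\Tor_i^{\cO}(\cL(I),\Bbbk_o).
\]
These vanish for $i>0$, and for $i=0$ we obtain the skyscraper sheaf $I$ at $o$.
The hypercohomology spectral sequence now gives \eqref{eq:tor}.

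The object $N$ embeds into $N\otimes\Bbbk[P/P_1]=\ind_{P_1}^PN$, where $P_1$ is the Frobenius kernel.
The latter belongs to $\cM(P)$ and equals its $\mu$-component, because $\fp$ acts trivially on $\Bbbk[P/P_1]$.
It is acyclic for $\ind_P^K$, because $P/P_1$ and $K/P_1$ are affine.
Since $\ind_P^K$ has finite cohomological dimension, $N$ has a finite resolution $I^\bullet$ by acyclic objects equal to their $\mu$-components.
Let $Q\to\ind_P^KI^\bullet$ be a bounded above flat resolution.
By \eqref{eq:tor}, the map $(Q_P)_\mu\to I^\bullet$ is a quasi-isomorphism.
\end{proof}

\subsection{Reflections}
For a dominant chamber $c$, a weight $\kappa\in\X$, and $\eta\in W\mu$, define
\[
N_c(\kappa,\eta):=\bigl((A/A\fn_c)\otimes\Bbbk_\kappa\bigr)\otimes_R\wh R_\eta\in\cM(B).
\]
It is free of rank one over $U(\fn_{-c})\otimes\wh R_\eta$.
Its generator $v$ is annihilated by $\fn_c$ and spans a $B$-stable line of weight $\kappa$.
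Modulo the maximal ideal of $\wh R_\eta$, the left action of $\fh$ on $v$ is by $\eta-\rho_\ev+\kappa$.
We call $\eta-\rho_\ev+\kappa+\rho_c$ the \emph{parameter} of this module.
For $\xi\in\sO$, put
\[
N_c(\xi):=N_c(\kappa_c(\xi),\xi^\sharp).
\]
Its parameter is $\xi$.

Let $\omega$ be a cocharacter in the closure of $c$, with decomposition $\fg=\fw^-\oplus\fm\oplus\fw$.
Let $P=L\ltimes V$ be the parabolic subgroup with $\fl=\fm\cap\fk$ and $\fv=\fw\cap\fk$.
For an $L$-equivariant $U(\fm)$-supermodule $E$ with a compatible action of $\wh Z$, put
\[
\mathrm I(E):=A\otimes_{U(\fm\oplus\fw)}E\in\cM(P),
\]
where $\fw$ and $V$ act trivially on $E$.
We have $(a\otimes y)\cdot x=a\otimes(y\cdot x)$ for $x\in\fp$, so $\mathrm I(E)$ is flat whenever $E$ is.
Write $N^{\fm}_c(\kappa,\eta)$ and $N_c^{\fm}(\xi)$ for the modules defined as above with $\fm$ in place of $\fg$.
The same tensor product sends them to $N_c(\kappa,\eta)$ and $N_c(\xi)$, and it sends $E/E(\fn\cap\fl)$ to $\mathrm I(E)_B$.

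\begin{lemma}\label{lem:odd}
For dominant chambers $c,c'$ and $\xi\in\sO$, we have $N_c(\xi)\approx N_{c'}(\xi)$.
\end{lemma}

\begin{proof}
This is the usual odd reflection.
We may assume that $c,c'$ are separated by a single wall $\beta^\perp$, with $\beta$ isotropic and positive on $c$.
Take $\omega$ general on this wall.
Then $N_c^{\fm}(\xi)$ has the $\wh R_{\xi^\sharp}$-basis $v,v'$, where $v':=Y_\beta v$.
We have $Y_\beta v'=0$ and $X_\beta v'=v\cdot h$, where $h\in\wh R_{\xi^\sharp}$ has residue $(\xi-\rho_c)(H_\beta)$.
By Lemma~\ref{lem:rho}, this residue is $\xi(H_\beta)\ne0$.
Thus $v',X_\beta v'$ is also a basis.
The $T$-weight of $v'$ is $\kappa_c(\xi)-\beta=\kappa_{c'}(\xi)$, so $N_c^{\fm}(\xi)\cong\Pi N^{\fm}_{c'}(\xi)$.
Now apply $\mathrm I$.
\end{proof}

For the next two lemmas, let $\alpha$ be a simple even root, put $s:=s_\alpha$, and let $P=L\ltimes V$ be the minimal parabolic subgroup of $\alpha$.
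Let $\xi\in\sO$ satisfy $s\xi\ne\xi$, and put $\eta:=\xi^\sharp$.
Then $s\eta\ne\eta$, so $\wh Z_{L,\eta}$ maps isomorphically onto both $\wh R_\eta$ and $\wh R_{s\eta}$.

\begin{lemma}\label{lem:unit}
If $F=F_\eta\in\cM(P)$ is flat, then $(F_B)_\eta$ is acyclic for $\ind_B^P$, and the natural map $F\to\ind_B^P(F_B)_\eta$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\cD_L$ be the sheaf $\cD$ for the group $L$ on its flag variety $P/B\cong\mathbb P^1$.
By \cite[Proposition~3.4.1]{BMR08}, we have
\[
R\Gamma(\cD_L)=U(\fl)\otimes_{Z_L}R .
\]
Only the case of $\mathrm{SL}_2$ with $p>2$ is needed here, since $\fl=\mathfrak{sl}_2\oplus\ker d\alpha$.
The sheaf associated with $F_B$ is $F\otimes_{U(\fl)}\cD_L$.
By flatness, $R\ind_B^PF_B=F\otimes_{Z_L}R$.
The $\eta$-component of this module is $F$.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $c$ be a dominant chamber having $\alpha^\perp$ as a wall.
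There is a flat $F=F_\eta\in\cM(P)$ with $(F_B)_\eta\approx N_c(\xi)$ and $(F_B)_{s\eta}\approx N_c(s\xi)$.
\end{lemma}

\begin{proof}
Take $\omega$ general on the wall.
Put $t:=\langle\sigma(\xi),\alpha^\vee\rangle$, so that $\kappa_c(s\xi)=\kappa_c(\xi)+t\alpha$.
We choose an $L$-module $E_0$ as follows.

If $\fm=\fl$, then $\langle\rho_{\od,c},\alpha^\vee\rangle=0$, so $\langle\kappa_c(\xi),\alpha^\vee\rangle=-t\in\{0,\pm1\}$.
Let $E_0$ be the simple $L$-module with extremal weight $\kappa_c(\xi)$.
It has dimension one if $t=0$.
Otherwise it has dimension two, with weights $\kappa_c(\xi)$ and $\kappa_c(s\xi)$.

If $\fm\ne\fl$, then $\alpha=2\beta$ with $\beta$ odd, $\langle\rho_{\od,c},\alpha^\vee\rangle=\frac12$, and $t=\pm\frac12$.
One of $\kappa_c(\xi),\kappa_c(s\xi)$ is a character $\kappa$ of $L$, and the other is $\kappa+\beta$.
Let $E_0:=\Bbbk_\kappa$.

In both cases, put $E':=(U(\fm)\otimes E_0)\otimes_{Z_L}\wh Z_{L,\eta}$.
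It is flat over $U(\fl)$, and
\[
E'/E'(\fn\cap\fl)=\bigl(U(\fm)\otimes_{U(\fn\cap\fl)}E_0\bigr)\otimes_R(\wh R_\eta\times\wh R_{s\eta}).
\]
If $t=0$, then $F:=\mathrm I(E')$ has the required properties.

Suppose that $t\ne0$, and let $\eta'\in\{\eta,s\eta\}$.
Up to parity, the $\eta'$-component of the last module has a filtration with the two factors
\[
N_c^{\fm}(\kappa_c(\xi),\eta'),\qquad N_c^{\fm}(\kappa_c(s\xi),\eta').
\]
For $\fm=\fl$, this comes from the weight filtration of $E_0$.
For $\fm\ne\fl$, it comes from the basis $1,X_\beta$ of $U(\fn_c\cap\fm)$ over $U(\fn\cap\fl)$.

Let $C\in U(\fm)^L$ be the Casimir element of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$, respectively.
It is central in $U(\fm)$.
We normalize it so that it acts on a factor with parameter $\xi'$ by an element of $\wh R_{\eta'}$ with residue $\xi'(H_\alpha)^2$.
Put $y:=\eta(H_\alpha)\ne0$.
The residue is $(y-t)^2$ on the factors $N_c^{\fm}(\xi)$ and $N_c^{\fm}(s\xi)$, and $(y+t)^2$ on the other two.
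These values differ, since $4yt\ne0$.

Let $E$ be the localization of $E'$ at the maximal ideal of $\wh Z_{L,\eta}[C]$ containing $C-(y-t)^2$.
Localization is exact, preserves flatness, and commutes with coinvariants.
It leaves $N_c^{\fm}(\xi)$ and $N_c^{\fm}(s\xi)$ unchanged and annihilates the other two factors.
So we may take $F:=\mathrm I(E)$.
\end{proof}

\begin{theorem}\label{thm:Q}
There is a bounded above complex $Q$ of flat objects of $\cM(K)$, with bounded cohomology, such that $(Q_B)_{\xi^\sharp}$ represents $N_c(\xi)$ for every $\xi\in\sO$ and every dominant chamber $c$.
\end{theorem}

\begin{proof}
Let $P=L\ltimes V$ be the standard parabolic subgroup with $W_L=W_\mu$.
By Lemma~\ref{lem:shift}(iii), there is a dominant cocharacter $\omega$ with $\fm=\fl$.
Choose a dominant chamber $c$ with $\omega$ in its closure.
Both $\rho_{\od,c}$ and $\sigma(\xi_0)$ are $W_L$-invariant, so $\kappa:=\kappa_c(\xi_0)$ is a character of $L$.
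The object
\[
N:=\mathrm I\bigl((U(\fl)\otimes\Bbbk_\kappa)\otimes_{Z_L}\wh Z_{L,\mu}\bigr)
\]
is flat, and $N_B=N_c(\xi_0)$.
Let $Q$ be the complex given by Proposition~\ref{prop:loc} for $N$.
Then $(Q_B)_\mu$ represents $N_c(\xi_0)$.

By Lemma~\ref{lem:odd}, the choice of $c$ is immaterial.
It remains to show that the assertion for $\xi$ implies the assertion for $s\xi$, where $s=s_\alpha$ is a simple reflection with $s\xi\ne\xi$.
Put $\eta:=\xi^\sharp$, and let $P'$ be the minimal parabolic subgroup of $\alpha$.
Take $c$ and $F$ as in Lemma~\ref{lem:rankone}, and put $Q':=(Q_{P'})_\eta$.

By Lemma~\ref{lem:unit}, the complex $(Q_B)_\eta=(Q'_B)_\eta$ has acyclic terms, and its induction to $P'$ is $Q'$.
By assumption, it represents $N_c(\xi)\approx(F_B)_\eta$.
Since induction has finite cohomological dimension, $Q'$ computes $R\ind_B^{P'}(F_B)_\eta$, up to parity.
By Lemma~\ref{lem:unit} again, $Q'$ represents $F$.
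Since $F$ is flat, $Q'_B$ represents $F_B$.
Its $s\eta$-component is $(Q_B)_{s\eta}$, which therefore represents $N_c(s\xi)$.
\end{proof}

\section{Typical blocks and Frobenius kernels}\label{sec:blocks}
Put $u:=u(\fk)$.
We keep the orbit $\sO$, and write $\X_{\sO}:=\{\lambda\in\X\mid\lambda+\rho\in\sO\}$.
Let $u_\mu$ be the direct factor of $u$ on which $Z$ has generalized character $\mu$.
Its simple modules have the highest weights $\lambda^\flat$ for $\lambda\in\X_{\sO}$.

\subsection{Baby Verma modules}
For $\lambda\in\X$ and a chamber $c$, put
\[
\sZ_c(\lambda):=u(\fg)\otimes_{u(\fb_c)}\Bbbk_\lambda,\qquad
\sZ(\lambda):=\sZ_{c_0}(\lambda),\qquad
\sZ'(\lambda):=\ind_{\mathbf B^-}^{\G_1B^-}\Bbbk_\lambda .
\]
These are supermodules for $\G_1$ times the relevant even Borel subgroup.
We add a subscript $K$ for the corresponding modules of the even group.

The functor $\ind_{\mathbf B^-}^{\G_1B^-}$ is coinduction from $u(\fb_{-c_0})$ to $u(\fg)$, so it is exact.
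As a module over the local Frobenius algebra $u(\fn_{c_0})$, the module $\sZ'(\lambda)$ is dual to the regular module.
It is therefore free on its lowest weight vector, and
\begin{equation}\label{eq:dual}
\sZ'(\lambda)\approx\sZ_{-c_0}\bigl(\lambda-2(p-1)\rho_\ev-2\rho_\od\bigr)
\end{equation}
as $\G_1B^-$-supermodules.

The $\fn_{c_0}$-invariants of $\sZ'(\lambda)$ form a line.
Hence $\sZ'(\lambda)$ has a simple socle $L_1(\lambda)$, both over $\G_1T$ and over $\G_1$, and this socle is the image of every nonzero $\G_1T$-map $\sZ(\lambda)\to\sZ'(\lambda)$.
The simple $\G_1T$-supermodules are the $\Pi^jL_1(\lambda)$, for $j\in\{0,1\}$.
Their restrictions to $\G_1$ are classified by $j$ and by $\lambda$ modulo $p\X$.

\begin{proposition}\label{prop:bimodule}
There is a finite-dimensional $K$-equivariant $(u(\fg),u_\mu)$-superbimodule $\sM$, projective over $u_\mu$, with the following properties.
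The differential of the $K$-action is the commutator action of $\fk$, and $\cF:=\sM\otimes_u-$ satisfies
\[
\cF\sZ_K(\lambda^\flat)\approx\sZ(\lambda),\qquad
\cF\sZ'_K(\lambda^\flat)\approx\sZ'(\lambda)\qquad(\lambda\in\X_{\sO})
\]
as supermodules for $\G_1B$ and $\G_1B^-$, respectively.
\end{proposition}

\begin{proof}
Let $Q$ be as in Theorem~\ref{thm:Q}.
For $x\in\fk$, the operators $x$ and $d(x)$ on $Q$ commute, and $d(x)^p=d(x^{[p]})$.
Hence the central element $x^p-x^{[p]}$ has the same left and right action on $Q$.
Thus $\bar Q:=Q\otimes_Uu$ is a complex of $K$-equivariant $(u(\fg),u_\mu)$-bimodules, flat over $u$.

Let $c$ be dominant, let $\lambda+\rho_c$ have image $\xi\in\sO$, and put $\nu:=\lambda-\kappa_c(\xi)$.
Let $\mathfrak Z$ be the $p$-center of $U(\fn^-)$, and put $S:=\mathfrak Z\otimes R$.
The module $U/U\fn$ is free over $S$, and $\sZ_K(\nu)=(U/U\fn)\otimes_S\Bbbk$, where $\mathfrak Z$ acts on $\Bbbk$ by its augmentation and $\fh$ acts by $\nu$.
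It follows that the terms of $Q_B$ are flat over $S$, and
\[
\bar Q\otimes_u\sZ_K(\nu)=(Q_B)_{\xi^\sharp}\otimes_S\Bbbk .
\]

The module $N_c(\xi)$ is also flat over $S$.
So this complex has cohomology only in degree zero, where it is $N_c(\xi)\otimes_S\Bbbk$, up to parity.
This space has dimension $\dim u(\fn_{-c})$.
It is generated by the image of $v$, which is annihilated by $\fn_c$ and spans a $B$-stable line of weight $\kappa_c(\xi)+\nu=\lambda$.
Hence
\begin{equation}\label{eq:verma}
\bar Q\otimes_u\sZ_K\bigl(\lambda-\kappa_c(\xi)\bigr)\text{ represents }\sZ_c(\lambda).
\end{equation}

The left regular module $u_\mu$ is filtered by baby Verma modules.
By \eqref{eq:verma}, the cohomology of $\bar Q$ is therefore concentrated in degree zero, and $\sM:=H^0(\bar Q)$ is finite-dimensional.
For a $u$-module $M$, we have $\Tor^u_i(\sM,M)=H^{-i}(Q\otimes_UM)$.
This vanishes for large $i$, uniformly in $M$, because $Q$ has bounded cohomology and $U$ has finite global dimension.
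Since $u$ is self-injective, $\sM$ is projective over $u$.

Now \eqref{eq:verma} with $c=c_0$ is the first isomorphism.
By $K$-equivariance, $\cF$ commutes with twisting by representatives of $W$.
By Lemma~\ref{lem:shift}(i), \eqref{eq:verma} then holds for every chamber, with the corresponding even Borel subgroup.
Apply it to $-c_0$ and $\lambda':=\lambda-2(p-1)\rho_\ev-2\rho_\od$.
We have
\[
\lambda'+\rho_{-c_0}=\lambda+\rho-2p\rho_\ev,\qquad
\lambda'-\kappa_{-c_0}(\lambda+\rho)=\lambda^\flat-2(p-1)\rho_\ev .
\]
The second isomorphism follows from \eqref{eq:dual} for $\G$ and for $K$.
\end{proof}

\subsection{Typical blocks}

\begin{proposition}\label{prop:morita}
We have $\cF L_{K,1}(\lambda^\flat)\approx L_1(\lambda)$ as $\G_1T$-supermodules for $\lambda\in\X_{\sO}$.
The functor $\cF$ is an equivalence from finite-dimensional $u_\mu$-supermodules onto the Serre subcategory of $\sRep(\G_1)$ generated by these $L_1(\lambda)$ and their parity shifts.
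This subcategory is a direct summand of $\sRep(\G_1)$.
\end{proposition}

\begin{proof}
Apply the exact functor $\cF$ to a nonzero map $\sZ_K(\lambda^\flat)\to\sZ'_K(\lambda^\flat)$ of $K_1T$-modules.
By Proposition~\ref{prop:bimodule}, $\cF L_{K,1}(\lambda^\flat)$ is either zero or $\approx L_1(\lambda)$.
On the other hand, $L_1(\lambda)$ is a composition factor of $\cF\sZ_K(\lambda^\flat)$, up to parity.
So it is $\approx\cF L_{K,1}(\lambda_1^\flat)$ for some $\lambda_1\in\X_{\sO}$, and necessarily $\lambda_1=\lambda$.
This proves the first assertion.
By Lemma~\ref{lem:shift}(ii), $\cF$ sends nonisomorphic simple $u_\mu$-supermodules to nonisomorphic simple supermodules.
In particular, $\cF$ is faithful.

Let $\sP_K$ be the projective cover of $L:=L_{K,1}(\lambda^\flat)$.
It has a filtration by modules $\sZ_K$ and a filtration by modules $\sZ'_K$ \cite[II.11.3--11.4]{Jan03}.
Hence $M:=\cF\sP_K$ has a filtration by modules $\sZ$ and is free over $u(\fn_{c_0})$.
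Its dual $M^*$ is also free over $u(\fn_{c_0})$, and so is projective over $u(\fb_{c_0})$.
By the tensor identity, each $\sZ(\lambda_1)\otimes M^*$ is projective over $u(\fg)$.
Thus $M\otimes M^*$ is projective, and so is the direct summand $M$ of $M\otimes M^*\otimes M$.

The projective cover $\sP$ of $\cF L$ is therefore a direct summand of $M$.
We compare dimensions by the usual reciprocity argument.
Since $\sP$ is free over $u(\fn_{-c_0})$, Frobenius reciprocity gives
\[
\dim\sP=\dim u(\fn_{-c_0})\sum_{\lambda_1\in\X/p\X}\ \sum_{j=0,1}[\Pi^j\sZ'(\lambda_1):\cF L].
\]
Keep only the terms with $\lambda_1\in\X_{\sO}$, and use the same formula for $K$.
We obtain
\[
\dim\sP\ge\dim u(\fn_{-c_0})\sum_{\nu\in\X/p\X}[\sZ'_K(\nu):L]=2^{|\Delta_\od^+|}\dim\sP_K=\dim M .
\]
Hence $\cF\sP_K=\sP$.

For a $u_\mu$-supermodule $M'$, the injective map $\Hom(\sP_K,M')\to\Hom(\sP,\cF M')$ is between spaces of the same dimension $[M':L]$, so it is bijective.
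Taking projective presentations shows that $\cF$ is fully faithful, with the stated essential image.

Finally, $u(\fg)$ and $u_\mu$ are self-injective.
So the modules $\Pi^j\cF\sP_K$ are injective, and every simple object of the image embeds into one of them.
The image thus contains the projective covers and the injective hulls of its simple objects.
It is therefore a direct summand.
\end{proof}

We now take the direct sum of the bimodules $\sM$ over all typical orbits $\sO$, and keep the notation $\sM$ and $\cF$.
By Lemma~\ref{lem:shift}(ii), different orbits involve different factors $u_\mu$.

\begin{theorem}\label{thm:blocks}
Let $K_1\subseteq H\subseteq K$.
\begin{enumerate}
\item The category $\sRep(\bH)^{\typ}$ is a direct summand of $\sRep(\bH)$, and $\cF$ is an equivalence $\sRep(H)^\flat\to\sRep(\bH)^{\typ}$.
These equivalences commute with restriction and with $\Pi$.
\item For every typical weight $\lambda$ and every $i\ge0$, we have $\cF H^i_K(\lambda^\flat)\approx H^i_{\G}(\lambda)$.
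\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:morita}, $\sRep(\G_1)^{\typ}$ is cut out by an even central idempotent of $u(\fg)$.
There are finitely many such idempotents, so the connected group $K$ fixes each of them.
Our idempotent therefore acts on $\bH$-supermodules by $\bH$-endomorphisms.
This gives the direct summand, and the same argument applies to $\sRep(H)^\flat$.

For $M\in\sRep(H)^\flat$, let $H$ act diagonally on $\sM\otimes_uM$.
The differential of this action is
\[
q\otimes m\longmapsto(xq-qx)\otimes m+q\otimes xm=xq\otimes m\qquad(x\in\fk).
\]
So $\cF M$ is an $\bH$-supermodule.
Similarly, conjugation makes $\underline{\Hom}_{u(\fg)}(\sM,M')$ an $H$-supermodule for every $\bH$-supermodule $M'$.
The unit and counit of the adjunction are $H$-equivariant.
They are bijective on our subcategories by Proposition~\ref{prop:morita}.
This proves (i).

The decompositions and equivalences extend to all rational supermodules by passing to direct limits.
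They commute with restriction from $K$ to $K_1B^-$ and from $\G$ to $\G_1B^-$.
Hence they commute with the right adjoints of these functors and with their derived functors.
By transitivity of induction and exactness of $\ind_{\mathbf B^-}^{\G_1B^-}$, we have
\[
H^i_{\G}(\lambda)=R^i\ind_{\G_1B^-}^{\G}\sZ'(\lambda),\qquad
H^i_K(\lambda^\flat)=R^i\ind_{K_1B^-}^K\sZ'_K(\lambda^\flat).
\]
Now (ii) follows from Proposition~\ref{prop:bimodule}.
\end{proof}

\subsection{The simplicity theorem}

\begin{theorem}\label{thm:simple}
Let $\lambda$ be a typical weight.
Then $H^0_{\G}(\lambda)\ne0$ if and only if $\lambda^\flat$ is dominant.
In this case, the following hold.
\begin{enumerate}
\item $H^i_{\G}(\lambda)=0$ for $i>0$, and $L_{\G}(\lambda)\approx\cF L_K(\lambda^\flat)$.
\item $H^0_{\G}(\lambda)$ is simple if and only if $H^0_K(\lambda^\flat)$ is simple.
\item Every composition factor of $H^0_{\G}(\lambda)$ is $\approx L_{\G}(\lambda_1)$ for a typical $\lambda_1$.
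Counting both parities, we have
\[
[H^0_{\G}(\lambda):L_{\G}(\lambda_1)]=[H^0_K(\lambda^\flat):L_K(\lambda_1^\flat)].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The module $H^0_K(\lambda^\flat)$ is nonzero exactly when $\lambda^\flat$ is dominant.
In this case, the higher $H^i_K(\lambda^\flat)$ vanish by Kempf's theorem \cite[II.2.6, II.4.5]{Jan03}.
Apply Theorem~\ref{thm:blocks}, noting that an equivalence preserves socles and composition series.
\end{proof}

\begin{corollary}\label{cor:ext}
Every block of $\sRep(\G)$ containing a simple supermodule of typical highest weight is equivalent to a block of ordinary $K$-modules.
For $M,M'\in\sRep(K)^\flat$ and $i\ge0$, we have $\Ext^i_{\G}(\cF M,\cF M')\cong\Ext^i_K(M,M')$.
\end{corollary}

\begin{proof}
The category $\sRep(K)$ is the direct sum of the category of ordinary $K$-modules and its parity shift.
Extension groups in a direct summand agree with those in the whole category.
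Both assertions thus follow from Theorem~\ref{thm:blocks}(i).
\end{proof}

Together with Donkin's description of the blocks of semisimple groups \cite{Don80}, this determines the typical blocks in type~$\mathrm{II}$.
We next compute characters.
Put $D_\ev:=\prod_{\alpha\in\Delta_\ev^+}(1-e^{-\alpha})$ and $D_\od:=\prod_{\beta\in\Delta_\od^+}(1+e^{-\beta})$.

\begin{corollary}\label{cor:char}
For $M\in\sRep(K_1T)^\flat$, we can write $D_\ev\ch M=\sum_\lambda a_\lambda e^{\lambda^\flat}$, and then
\[
D_\ev\ch\cF M=D_\od\sum_\lambda a_\lambda e^{\lambda}.
\]
In particular, if $\lambda$ is typical and $\lambda^\flat$ is dominant, then
\[
\ch H^0_{\G}(\lambda)=\frac{D_\od}{D_\ev}\sum_{w\in W}\det(w)\,e^{w(\lambda+\rho)-\rho}.
\]
If all odd roots are isotropic, then also $\ch L_{\G}(\lambda)=e^{\rho_\od-\zeta}D_\od\ch L_K(\lambda^\flat)$.
\end{corollary}

\begin{proof}
The first assertion is additive in $M$.
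It holds for $\sZ_K(\lambda^\flat)$ by Proposition~\ref{prop:bimodule}, since $(\lambda-p\gamma)^\flat=\lambda^\flat-p\gamma$ for $\gamma\in\X$.
Modulo the classes of such modules and their parity shifts, the class of $M$ is a combination of simple modules with arbitrarily low highest weights.
Both $\cF$ and $\flat$ move weights by a bounded amount, so the assertion follows by comparing coefficients.

For $H^0_{\G}(\lambda)$, use Weyl's formula and the identity $(w(\lambda+\rho)-\rho)^\flat=w(\lambda^\flat+\rho_\ev)-\rho_\ev$.
If all odd roots are isotropic, then $\lambda-\lambda^\flat=\rho_\od-\zeta$ is constant, which gives the last formula.
\end{proof}

The alternating sum above is known to be the Euler characteristic in the basic classical cases \cite{CSW19}.
For typical weights, it is now the character of a single induced supermodule.

\subsection{Frobenius kernels and projectivity}
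We shall use the following computation for $\mathfrak{osp}(1|2)$.
Normalize the odd root vectors $X,Y$ of weights $\pm\beta$ so that $[X,Y]=H_{2\beta}$.
If $Xv=0$ and $H_{2\beta}v=\ell v$, induction on $j$ gives
\begin{equation}\label{eq:osp}
XY^{2j}v=-jY^{2j-1}v,\qquad XY^{2j+1}v=(\ell-j)Y^{2j}v .
\end{equation}

\begin{theorem}\label{thm:proj}
Let $r\ge1$.
Every simple projective $\G_r$-supermodule lies in $\sRep(\G_r)^{\typ}$.
Up to parity shift, these supermodules are the images under $\cF$ of the simple $K_r$-modules of highest weight $\lambda^\flat$, where $\lambda$ is typical and
\[
\langle\lambda^\flat+\rho_\ev,\alpha^\vee\rangle\in p^r\mathbb Z\qquad(\alpha\in\Delta_\ev).
\]
\end{theorem}

\begin{proof}
Let $M$ be a simple projective $\G_r$-supermodule.
The radical of $u(\fg)$ is $K$-stable and nilpotent, so it annihilates $M$.
The distribution algebra of $\G_r$ is free over $u(\fg)$, by the PBW theorem.
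Hence $M$ is semisimple and projective over $\G_1$.
It suffices to show that $\lambda$ is typical whenever $L_1(\lambda)$ is projective over $\G_1$.

For each chamber $c$, the $\G_1T$-supermodule $L_1(\lambda)$ is a quotient of some $\sZ_c(\lambda_c)$, up to parity.
It is free over $u(\fn_{-c})$, so $L_1(\lambda)\approx\sZ_c(\lambda_c)$.
The character of $\sZ_c(\lambda_c)$ is $e^{\lambda_c+\rho_c-p\rho_{\ev,c}}$ times an expression independent of $c$.
Thus the image $\xi$ of $\lambda_c+\rho_c$ in $\X/p\X$ does not depend on $c$.

Let $\beta$ be an odd root, and choose $c$ with wall $\beta^\perp$ on which $\beta$ is positive.
The simple module $\sZ_c(\lambda_c)$ is induced from the baby Verma module of the corresponding subalgebra $\fm$, which must therefore be simple.
If $\beta$ is not isotropic, this module has basis $Y^jv$, $0\le j<2p$.
Writing $\lambda_c(H_{2\beta})=\ell$ with $0\le\ell<p$, we see from \eqref{eq:osp} that $Y^{2\ell+1}v$ generates a nonzero proper submodule.
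So $\beta$ is isotropic.
The module then has basis $v,Y_\beta v$, and $X_\beta Y_\beta v=\xi(H_\beta)v$ by Lemma~\ref{lem:rho}.
Simplicity gives $\xi(H_\beta)\ne0$.
Hence $\lambda$ is typical.

A simple $K_r$-module of highest weight $\nu$ is projective exactly when $\langle\nu+\rho_\ev,\alpha^\vee\rangle\in p^r\mathbb Z$ for all $\alpha$ \cite[II.10.2, II.11.8]{Jan03}.
The classification now follows from Theorem~\ref{thm:blocks}(i).
\end{proof}

\section{Applications to type \texorpdfstring{$\mathrm{II}$}{II}}\label{sec:typeII}
For the type~$\mathrm{II}$ supergroups of \S\ref{subsec:examples}, the group $K$ is semisimple, so $\zeta=0$.
For $D(2,1;a)$ and $F(4)$, all odd roots are isotropic, and $\lambda^\flat=\lambda-\rho_\od$.
For $G(3)$, there is one pair $\pm\delta$ of non-isotropic roots, and $\lambda^\flat=\lambda-\rho_\od\pm\frac12\delta$, with the sign $\sgn((\lambda+\rho)(H_{2\delta}))$.

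\subsection{Ortho-symplectic supergroups}
Let $\G=\SpO(2n|m)$ with $n,m\ge1$ and $m\ne2$, so that the even subgroup is $\mathrm{Sp}_{2n}\times\mathrm{SO}_m$.
Put $l:=\lfloor m/2\rfloor$, and write $\delta_i$ and $\varepsilon_j$ for the standard weights of the two factors.
Take the standard positive even roots.
Take as positive odd roots the $\delta_i\pm\varepsilon_j$, together with the $\delta_i$ if $m$ is odd.
Then $\rho_\od=\frac m2\sum_i\delta_i$.

For $\lambda=\sum_ia_i\delta_i+\sum_jb_j\varepsilon_j$ with $a_i,b_j\in\mathbb Z$, the coordinates of $\lambda+\rho$ are
\[
x_i:=a_i+n+1-i-\tfrac m2,\qquad y_j:=b_j+\tfrac m2-j .
\]
The weight $\lambda$ is typical if and only if $x_i\ne\pm y_j$ in $\Bbbk$ for all $i,j$ and, when $m$ is odd, $x_i\ne0$ in $\Bbbk$ for all $i$.
Such weights exist for all $n$, $m$, and odd $p$.
For example, take all $x_i=1$ and all $y_j=0$ in $\Bbbk$.

For a typical $\lambda$, put $e_i:=1$ if $m$ is odd and $\sgn(x_i)=-1$, and $e_i:=0$ otherwise.
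Then \eqref{eq:flat} becomes
\[
\lambda^\flat=(\mathbf a^\flat\,|\,\mathbf b),\qquad
\mathbf a^\flat:=(a_1-l-e_1,\dots,a_n-l-e_n).
\]

\begin{corollary}
Main Theorems~A, B, and~C hold for $\SpO(2n|m)$ in every odd characteristic.
In particular, for a typical $\lambda$, the supermodule $H^0_{\G}(\lambda)$ is simple if and only if $H^0_{\mathrm{Sp}_{2n}}(\mathbf a^\flat)$ and $H^0_{\mathrm{SO}_m}(\mathbf b)$ are both nonzero and simple.
\end{corollary}

\begin{proof}
For $m=1$, the supergroup is balanced.
For $m\ge3$, its cover with even part $\mathrm{Sp}_{2n}\times\mathrm{Spin}_m$ is balanced, and the kernel $D$ of the covering is central of order two.
The two supergroups have the same Frobenius kernels.
For a closed subgroup $H$ of the even part of $\G$, apply Theorem~\ref{thm:blocks} to its inverse image in the cover.

Supermodules for $\bH$ form the direct summand on which $D$ acts trivially, and likewise for $H$.
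The weights of $\sM$ are congruent, modulo the lattice generated by all roots, to the weights $\lambda-\lambda^\flat\in\bigoplus_i\mathbb Z\delta_i$.
Indeed, this holds for each $\cF\sZ_K(\lambda^\flat)$ relative to the weights of $\sZ_K(\lambda^\flat)$, and these baby Verma modules filter the factors $u_\mu$.
So $D$ acts trivially on $\sM$, and $\cF$ matches the two summands.
The supermodules $H^i_{\G}(\lambda)$ do not change on passing to the cover.
\end{proof}

\begin{remark}\label{rem:converse}
Typicality is not necessary for simplicity in type~$\mathrm{II}$.
Let $\G=\SpO(2|1)$ and $0<\ell<p$.
As an $\mathrm{SL}_2$-module, $H^0_{\G}(\ell\delta_1)$ is induced from a two-dimensional module of weights $\ell$ and $\ell-1$, so it has dimension $2\ell+1$; see also \cite[\S4]{MZ18}.
By \eqref{eq:osp}, the vectors $Y^jv$ for $0\le j\le2\ell$ are nonzero in its socle.
Hence it is simple.
For $\ell=(p-1)/2$, the weight $\ell\delta_1$ is not typical.
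\end{remark}

\subsection{Simple projective supermodules}
The Frobenius kernels of $\SpO(2n|2)$ have simple projective supermodules, which were classified in \cite{Shi26}.
The situation in type~$\mathrm{II}$ is different.

\begin{corollary}\label{cor:none}
Let $\G$ be $\SpO(2n|m)$ with $n,m\ge1$ and $m\ne2$, or let $p>3$ and let $\G$ be of type $D(2,1;a)$, $G(3)$, or $F(4)$.
For every $r\ge1$, the Frobenius kernel $\G_r$ has no simple projective supermodule.
\end{corollary}

\begin{proof}
We may assume that $K$ is semisimple and simply connected, so that the $H_\alpha$ span $\fh$.
By Theorem~\ref{thm:proj}, a simple projective supermodule gives a typical $\xi$ with $\xi^\sharp=0$.
Then $W_\xi=W$ by Lemma~\ref{lem:shift}(ii), and (F1) gives $\xi=0$.
This is not typical.
\end{proof}

\end{document}
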